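\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\Clo}{\mathrm{Clo}}
\newcommand{\med}{\operatorname{med}}
\newcommand{\cl}[1]{\mathsf{#1}}
\renewcommand{\phi}{\varphi}

\title{Healthiness from Convexity:\\
A Classification of Quantitative Predicate Transformers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
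A \emph{healthiness condition} tells which predicate transformers come from
programs. For quantitative programs such conditions have been found one
language at a time. We classify them, up to limits of programs, for languages
with arbitrary sets of branching constructs. If a language has a fair coin, and
probabilistic choice distributes over its constructs, then its healthiness
condition belongs to an explicit countable list, which has the shape of the
monotone idempotent part of Post's lattice. If a language instead has rewards
that commute with its constructs, and some construct is not differentiable,
then its healthiness condition is a single inequality with one parameter. No
probability is assumed in the second result: we show that every nontrivial
branching construct, together with rewards, generates demonic, angelic,
probabilistic or exponentially weighted choice.
\end{abstract}

\section{Introduction}\label{sec:intro}

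\paragraph{Healthiness for Quantitative Programs}
A program with $n$ possible outcomes, started in a fixed state, turns a
postcondition $u\in\R^n$ into a number $f(u)$. A fair coin gives $(u_1+u_2)/2$,
demonic choice gives $\min(u_1,u_2)$, angelic choice gives $\max(u_1,u_2)$, and
a reward $c$ gives $u_1+c$. Sequencing programs amounts to substituting such
operations into one another. The healthiness problem~\cite{Dijkstra} is to
recognize the operations that a given language produces. The best-known answers
are linearity for probabilistic programs~\cite{Kozen} and the sublinearity of
Morgan, McIver and Seidel for demonic probabilistic programs~\cite{MMS}.

Hino, Kobayashi, Hasuo and Jacobs~\cite{HKHJ} gave these results a common form.
A language is a monad $T$ with a modality $\tau\colon T\Omega\to\Omega$, and a
healthiness condition is a category $\cD$ for which a certain map
$TY\to\cD(\Omega^Y,\Omega)$ is surjective. Their aim was a method for finding
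new healthiness results. Two steps of it are left to the user, for each new
language: guessing $\cD$, and proving surjectivity.

\paragraph{In Search of All Healthiness Conditions}
We ask which healthiness conditions can occur at all, and how to read off the
right one from the constructs of a language. Conditions made of continuous
equations and non-strict inequalities survive pointwise limits. So the most they
can characterize is the set of \emph{limits} of programs, and this is the set we
determine.

An operation $f\colon\R^n\to\R$ is \emph{topical} if it is monotone and
$f(u+c)=f(u)+c$ for all constants $c$. It is \emph{regular} if also
$f(\lambda u)=\lambda f(u)$ for all $\lambda>0$. These are familiar program
laws. The first equation says that rewards commute with $f$, and the two
together say that probabilistic choice distributes over $f$
(Lemma~\ref{lem:extend}). For $k,l\ge0$ we say that $f$ satisfies the
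\emph{clause} $(k,l)$ if
\[
 u_1+\dots+u_k\le v_1+\dots+v_l
 \quad\Longrightarrow\quad
 f(u_1)+\dots+f(u_k)\le f(v_1)+\dots+f(v_l)
\]
for all vectors $u_i,v_j\in\R^n$. An empty sum is $0$.

\begin{theorem}[healthiness for probabilistic branching]\label{thm:A}
Let $\cO$ be any set of regular operations, and consider the programs built from
$\cO$ and the fair coin.
\begin{enumerate}
\item (Healthiness) An operation is a limit of programs if and only if it is
regular and satisfies every clause that all members of $\cO$ satisfy.
\item (Classification) The sets of limits that arise in this way are exactly the
following, where $2\le k<\infty$. They are pairwise distinct.
\end{enumerate}
\begin{center}\upshape
\begin{tabular}{lll}
class & healthiness condition & one choice of $\cO$\\\hline
$\cl{Lin}$ & $(2,2)$ & empty\\
$\cl{Dem}$ & $(2,1)$ & $\min$\\
$\cl{Ang}$ & $(1,2)$ & $\max$\\
$\cl{SD}$ & $(2,0)$ and $(0,2)$ & the median of three\\
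$\cl{D}_k$ & $(k,0)$ & $\min$, and the second smallest of $k+1$\\
$\cl{A}_k$ & $(0,k)$ & $\max$, and the second largest of $k+1$\\
$\cl{D}_\infty$ & $(j,0)$ for all $j$ & $\min(x,\max(y,z))$\\
$\cl{A}_\infty$ & $(0,j)$ for all $j$ & $\max(x,\min(y,z))$\\
$\cl{All}$ & no clause & $\min$ and $\max$
\end{tabular}
\end{center}
\end{theorem}

When rewards are available we need neither the coin nor the scaling law. For real
$\theta\ne0$ put
\[
 x\oplus_\theta y=\frac1\theta\log\frac{e^{\theta x}+e^{\theta y}}2 .
\]
The limiting cases are $\oplus_{-\infty}=\min$, the fair coin $\oplus_0$, and
$\oplus_\infty=\max$. Call $f$ \emph{$\theta$-concave} if
\[
 f(u\oplus_\theta v)\ \ge\ f(u)\oplus_\theta f(v)\qquad\text{for all }u,v\in\R^n,
\]
and \emph{$\theta$-convex} if the reverse inequality always holds. Every monotone
operation is $\infty$-concave and $(-\infty)$-convex.

\begin{theorem}[healthiness for branching with rewards]\label{thm:B}
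Let $\cO$ be any set of topical operations, not all of the form $u\mapsto u_i+c$.
Consider the programs built from $\cO$ and the rewards $x\mapsto x+c$ $(c\in\R)$.
In $[-\infty,\infty]$, let $\alpha$ be the greatest $\theta$ such that all members
of $\cO$ are $\theta$-convex, and $\beta$ the least $\theta$ such that all are
$\theta$-concave.
\begin{enumerate}
\item We have $\alpha\le\beta$, and both $\oplus_\alpha$ and $\oplus_\beta$ are
limits of programs.
\item (Healthiness) Unless $-\infty<\alpha<\beta<\infty$, an operation is a limit
of programs if and only if it is topical, $\alpha$-convex and $\beta$-concave.
\item If some member of $\cO$ fails to be differentiable at some point, then
$\alpha=-\infty$ or $\beta=\infty$.
\end{enumerate}
\end{theorem}

\noindent
For example, whatever topical constructs are added to demonic choice and rewards,
the healthiness condition of the resulting language is $\beta$-concavity for a
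single $\beta$.

\paragraph{Our Contributions}
Theorems~\ref{thm:A} and~\ref{thm:B} are the main results. They carry out the two
steps left open in~\cite{HKHJ}, with density in place of surjectivity, uniformly
for two large families of monads. They extend to arbitrary state spaces
(Theorem~\ref{thm:general}, Corollary~\ref{cor:infinite}).

For probabilistic branching we show in addition that every healthy piecewise
linear transformer is one layer of lattice operations followed by one layer of
probability. It can be simulated within $\varepsilon$ at a cost polylogarithmic in
$1/\varepsilon$, whatever the constructs of the language are. The healthiness
condition of finitely many semialgebraic constructs is computable. Finally, with
quantum observables as truth values, the analogous classification leaves
probabilistic choice as the only form of branching.

The results have two limitations. Limits of programs cannot in general be replaced
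by programs (Section~\ref{sec:leading}). And we do not classify the smooth
languages with $-\infty<\alpha<\beta<\infty$; there the pair $(\alpha,\beta)$ does
not determine the set of limits (Remark~\ref{rem:smooth}).

\paragraph{Related and Future Work}
Our model is Post's classification of Boolean clones~\cite{Post}. For larger finite
sets of truth values nothing comparable is available: it is even undecidable
whether finitely many relations characterize the clone of a given finite
algebra~\cite{Moore}. We use the classical correspondence between clones and
invariant relations~\cite{Geiger,BKKR}. The categorical accounts
in~\cite{HKHJ,Jacobs,LWMU} relate monads to dualities but do not list the
possibilities.

Several individual classes in our lists are known. The class $\cl{Dem}$ is that of
\cite{MMS} and \cite[Section~6]{HKHJ}; see~\cite{KP} for its domain-theoretic
version. Min--max representations of all regular and of all topical operations are
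in~\cite{RS,AGH}. The clause $(k,0)$ is the \emph{$k$-ambiguity aversion} of
Chandrasekher, Frick, Iijima and Le~Yaouanq~\cite{CFIL}. They characterize it by
$k$-wise intersecting sets of priors, and we reuse their separation and Helly
arguments for Section~\ref{sub:normal}. These works represent the members of a
class that is given in advance. What is new here, to our knowledge, is that there
are no further classes, and that \emph{arbitrary} constructs generate the least
listed class that contains them.

Exponential means are singled out by translation invariance among quasi-arithmetic
means~\cite{Nagumo}, and by time consistency among law-invariant risk
measures~\cite{KS}. They also govern the scaling limits of smooth monotone growth
rules~\cite{Chatterjee}. Theorem~\ref{thm:B} is in this spirit, but assumes no
symmetry, law invariance or smoothness. Both of our proofs borrow from the theory
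of partial differential equations. One tests invariance of a convex set on its
tangent planes, as in~\cite{Weinberger}; the other is a maximum principle.

The smooth case of Theorem~\ref{thm:B} remains open. So does the case of languages
that have only nonnegative rewards.

\paragraph{Organization of the Paper}
Section~\ref{sec:leading} shows the first proof idea on an example in the plane.
Section~\ref{sec:clones} passes from monads to invariant relations.
Sections~\ref{sec:prob} and~\ref{sec:rewards} prove Theorems~\ref{thm:A}
and~\ref{thm:B}. Section~\ref{sec:examples} derives concrete healthiness results.
The proofs of some auxiliary statements are deferred to the appendix.

\paragraph{Preliminaries and Notations}
Order, arithmetic and unary functions act on vectors coordinatewise. A real number
also denotes a constant vector, and $1_B$ is the indicator vector of $B$. We write
$\Delta_n$ for the set of probability vectors in $\R^n$. The \emph{dual} of $f$ is
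$f^d(u)=-f(-u)$.

A \emph{clone} is a set of operations of positive finite arities that contains the
projections and is closed under substitution. The \emph{programs built from} some
operations are the members of the clone they generate. Limits and closures are
pointwise. Topical operations are nonexpansive for the sup norm. Hence their
pointwise convergence is uniform on compact sets, and the closure of a clone of
topical operations is again such a clone.

An $n$-ary operation \emph{preserves} $R\subseteq\R^m$ if, applied coordinatewise
to any $n$ points of $R$, it returns a point of $R$. A set preserved by all members
of a clone is \emph{invariant} under that clone.

\section{Leading Example: A Slightly Unfair Coin}\label{sec:leading}

Suppose that a demon may set the bias of a coin anywhere between $1/3$ and $2/3$,
as in the sources of Santha and Vazirani~\cite{SV}. This is the regular operation
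\[
 f(x,y)=\tfrac23\min(x,y)+\tfrac13\max(x,y).
\]
One might expect the healthiness condition for $f$ and the fair coin to mention the
number $1/3$. It does not, because full demonic choice is a limit of programs. One
can see this by letting the demon steer a long random walk. We give another
argument, which needs no operational reading of $f$.

Let $R\subseteq[0,1]^2$ be the closure of the set of pairs $(h(0,1),h(1,0))$, where
$h$ ranges over the binary programs. It contains $(0,1)$, $(1,0)$ and
$(\frac13,\frac13)$. We make three observations.
\begin{itemize}
\item The set $R$ is preserved by $f$ and by the coin. In particular it is convex.
\item Since $f$ is regular, it preserves every translated and magnified copy of
$R$. By magnifying around a boundary point with a unique tangent, we see that $f$
preserves each tangent half-plane $az_1+bz_2\ge c$ of $R$.
\item For nonconstant $u$ we have $f(u)+f(-u)<0$. So $f$ preserves no such
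half-plane with $a,b>0$.
\end{itemize}
A tangent half-plane contains $(1,0)$ and $(0,1)$, so $c\le\min(a,b)\le0$.
Therefore it contains the origin. As $R$ is the intersection of its tangent
half-planes, $(0,0)\in R$. A binary regular operation is determined by its values
at $(0,1)$ and $(1,0)$, so $\min$ is a limit of programs.

The limit is necessary. Every program of this language is strictly increasing in
each variable that occurs in it, so none is equal to $\min$.

\section{Modalities, Clones and Invariant Relations}\label{sec:clones}

As in~\cite{HKHJ}, a \emph{modality} for a monad $T$ on sets is an Eilenberg--Moore
algebra $\tau\colon T\Omega\to\Omega$. An element $t\in TY$ denotes the functional
\[
 \sem t\colon\Omega^Y\to\Omega,\qquad \sem t(u)=\tau(Tu(t)).
\]
The predicate transformer of a computation $X\to TY$ is an $X$-indexed family of
such functionals, so we take $X=1$. The monad laws make
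\[
 \Clo(\tau)=\{\sem t\mid t\in Tn,\ 1\le n<\infty\}
\]
a clone on $\Omega$. Every clone arises in this way, from the term monad of a set
of generators.

\begin{definition}[two kinds of modality]\label{def:kinds}
Assume that $\sem t$ is monotone for all $Y$ and all $t\in TY$.
\begin{itemize}
\item $\tau$ is \emph{probabilistic} if $\Omega=[0,1]$, the clone $\Clo(\tau)$
contains the fair coin, and all its members satisfy
\begin{equation}\label{eq:dist}
 f(\lambda u+(1-\lambda)c)=\lambda f(u)+(1-\lambda)c\qquad(\lambda,c\in[0,1]).
\end{equation}
\item $\tau$ \emph{has rewards} if $\Omega=\R$, the clone $\Clo(\tau)$ contains all
maps $x\mapsto x+c$, and all its members are topical.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:extend}
Restriction is a bijection from the regular operations on $\R$ to the monotone
operations on $[0,1]$ that satisfy~\eqref{eq:dist}. \qed
\end{lemma}

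\noindent
We identify the two from now on. For the rest of this section let $\tau$ be of
either kind. Let $Y$ be a nonempty set, $B(Y)$ the set of bounded predicates
$Y\to\Omega$, and $U\subseteq B(Y)$.

\begin{definition}[approximable functional]
A map $\phi\colon U\to\Omega$ is \emph{approximable} if for all
$u_1,\dots,u_m\in U$ and $\varepsilon>0$ there is $t\in TY$ with
$|\phi(u_j)-\sem t(u_j)|<\varepsilon$ for all $j$. It \emph{preserves}
$R\subseteq\Omega^m$ if, for all $u_1,\dots,u_m\in U$,
\[
 (u_1(y),\dots,u_m(y))\in R\text{ for all }y\in Y
 \quad\Longrightarrow\quad(\phi(u_1),\dots,\phi(u_m))\in R .
\]
When $U=B(Y)$, the \emph{minors} of $\phi$ are the operations
$\phi^h(x)=\phi(x\circ h)$, for maps $h\colon Y\to n$.
\end{definition}

\begin{lemma}\label{lem:minors}
Let $\phi\colon B(Y)\to\Omega$ be monotone, with all its minors in the closure of
$\Clo(\tau)$. Then $\phi$ preserves every closed set $R$ that is invariant under
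$\Clo(\tau)$.
\end{lemma}
\begin{proof}
Let $(u_1,\dots,u_m)$ take its values in $R$, and let $\varepsilon>0$. Choose a
surjection $h\colon Y\to n$ such that each $u_j$ varies by at most $\varepsilon$ on
each fibre, and a section $s$ of $h$. Let $u_j^-,u_j^+\in\Omega^n$ be the fibrewise
infimum and supremum of $u_j$. By monotonicity, both $\phi(u_j)$ and
$\phi^h(u_j\circ s)$ lie between $\phi^h(u_j^-)$ and $\phi^h(u_j^+)$. As $\phi^h$
is nonexpansive, they differ by at most $\varepsilon$. The point
$(\phi^h(u_j\circ s))_j$ is in $R$. Since $R$ is closed and $\varepsilon$ is
arbitrary, so is $(\phi(u_j))_j$.
\end{proof}

The next statement is the argument of~\cite{Geiger,BKKR} with closures added.

\begin{proposition}\label{prop:galois}
A map $\phi\colon U\to\Omega$ is approximable if and only if it preserves every
closed set $R\subseteq\Omega^m$ that is invariant under $\Clo(\tau)$.
\end{proposition}
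\begin{proof}
We have $\sem t^h=\sem{Th(t)}$. So each $\sem t$ preserves such sets by
Lemma~\ref{lem:minors}, and this passes to limits. Conversely, given
$u_1,\dots,u_m\in U$, let $R$ be the closure of $\{(\sem t(u_j))_j\mid t\in TY\}$.
It is invariant, by Kleisli composition and continuity. It contains each
$(u_j(y))_j$, by the unit of $T$. Hence it contains $(\phi(u_j))_j$.
\end{proof}

\noindent
By itself this is not a usable healthiness condition, since the relations in the
proof merely list the programs. The work lies in replacing them by a few explicit
ones.

\section{Probabilistic Branching}\label{sec:prob}

\subsection{Tangent Half-Spaces}

A half-space $\{z\in\R^m\mid\sum_ja_jz_j\le c\}$ has \emph{shape} $(k,l)$ if $k$ of
the coefficients $a_j$ are positive and $l$ are negative. A regular operation
commutes with translating and positively rescaling each coordinate of $\R^m$
separately. Therefore \emph{it preserves a half-space of shape $(k,l)$ if and only
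if it satisfies the clause $(k,l)$.}

We use one fact from convex geometry~\cite[Theorem~18.8]{Rockafellar}. A closed
convex subset of $\R^d$ with nonempty interior is the intersection of its
\emph{tangent} half-spaces. These are its supporting half-spaces at the boundary
points where the supporting hyperplane is unique.

\begin{theorem}[invariant convex sets]\label{thm:tangent}
Every nonempty closed convex set $R\subseteq\R^m$ is an intersection of
half-spaces, each of which is preserved by every regular operation that preserves
$R$.
\end{theorem}
\begin{proof}
In this proof ``invariant'' refers to the regular operations that preserve $R$.
Translates, positive multiples, increasing unions and closures of invariant sets
are invariant. So are their images and preimages under coordinate projections.
Consequently, if $Q$ is convex and invariant and $a\in Q$, then
\[
 C_a(Q)=a+\overline{\textstyle\bigcup_{\lambda>0}\lambda(Q-a)}
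\]
is invariant. The union is increasing because $Q-a$ is convex and contains $0$.

For $a$ in the relative interior of $R$, the set $C_a(R)$ is the affine hull $A$ of
$R$. So $A$ is invariant. Choose a set $I$ of coordinates such that the projection
$\pi\colon\R^m\to\R^I$ maps $A$ bijectively onto $\R^I$. Then
$R=A\cap\pi^{-1}(\pi R)$, and we treat the two parts separately.

The set $A$ is defined by equations $z_j=\ell_j(\pi z)$ for $j\notin I$, with
$\ell_j$ affine. Each equation defines the projection of $A$ to $I\cup\{j\}$, so it
is invariant. Since the operations are monotone, the half-spaces
$z_j\le\ell_j(\pi z)$ and $z_j\ge\ell_j(\pi z)$ are invariant too. Together they
cut out $A$.

The set $\pi R$ is closed, convex and invariant, and has nonempty interior in
$\R^I$. Its tangent half-space at a point $b$ equals $C_b(\pi R)$, so it is
invariant. The preimages of these half-spaces cut out $\pi^{-1}(\pi R)$.
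\end{proof}

\begin{theorem}[healthiness for probabilistic modalities]\label{thm:general}
Let $\tau$ be probabilistic, and let $S$ be the set of clauses that hold throughout
$\Clo(\tau)$. For $Y\neq\emptyset$, $U\subseteq[0,1]^Y$ and
$\phi\colon U\to[0,1]$, the following are equivalent.
\begin{enumerate}
\item $\phi$ is approximable.
\item For every half-space $\sum_ja_jz_j\le c$ with shape in $S$ and all
$u_j\in U$: if $\sum_ja_ju_j\le c$ on $Y$, then $\sum_ja_j\phi(u_j)\le c$.
\end{enumerate}
\end{theorem}
\begin{proof}
The half-spaces in~2, intersected with $[0,1]^m$, are closed and invariant. So 1
implies~2 by Proposition~\ref{prop:galois}. Conversely, a nonempty closed invariant
set contains the midpoint of any two of its points, so it is convex. By
Theorem~\ref{thm:tangent} it is an intersection of half-spaces with shapes in $S$.
Under~2 it is therefore preserved by $\phi$, and Proposition~\ref{prop:galois}
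gives~1.
\end{proof}

Theorem~\ref{thm:A}.1 follows by taking the term monad of $\cO$ and the coin, with
$Y=n$ and $U=[0,1]^n$. Indeed, the coin satisfies all clauses, clauses pass to
composites and limits, and regular operations that converge on $[0,1]^n$ converge
on $\R^n$.

\begin{remark}[the category of predicates]
Let $\cD$ be the category of relational structures with one symbol for each
half-space with shape in $S$, and regard $[0,1]$ as an object $\Omega_\cD$. By
Theorem~\ref{thm:general}, $\tau$ makes $\Omega_\cD$ a $\cD$-relative $T$-algebra,
so it yields a state-and-effect triangle~\cite[Section~4]{HKHJ}. The theorem also
says that $TY\to\cD(\Omega_\cD^Y,\Omega_\cD)$ has dense image for every nonempty
$Y$. This map is therefore surjective exactly when its image is closed.
\end{remark}

\subsection{The Lattice of Healthiness Conditions}

It remains to see how the clauses depend on one another. Duality exchanges $(k,l)$
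and $(l,k)$.

\begin{lemma}\label{lem:clauses}
Let $f$ be regular.
\begin{enumerate}
\item $f$ satisfies $(1,1)$. If it satisfies $(k,l)$, then it satisfies $(k',l')$
for $k'\le k$ and $l'\le l$.
\item $(2,1)$ holds if and only if $f$ is concave. It implies $(k,1)$ for all $k$.
\item $(2,0)$ and $(0,2)$ both hold if and only if $f=f^d$.
\item If $f=f^d$ and $(3,0)$ or $(0,3)$ holds, then $f(u)=p\cdot u$ for some
$p\in\Delta_n$. Such an $f$ satisfies all clauses.
\end{enumerate}
\end{lemma}
\begin{proof}
For~1, use monotonicity and substitute zeros. By monotonicity, $(2,1)$ is
superadditivity; this gives~2. Likewise $(2,0)$ says $f(u)+f(-u)\le0$; this
gives~3. For~4, the clause $(3,0)$ applied to $u$, $v$, $-u-v$ gives
$f(u)+f(v)\le f(u+v)$. Changing signs gives equality, so $f$ is linear. Its
coefficients form a probability vector because $f$ is topical. The case $(0,3)$ is
dual.
\end{proof}

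\begin{proof}[Proof of Theorem~\ref{thm:A}.2]
Let $S$ be the set of clauses that all members of $\cO$ satisfy. Suppose first that
$(2,0),(0,2)\in S$. If $S$ contains one of $(3,0)$, $(2,1)$, $(1,2)$, $(0,3)$, the
class is $\cl{Lin}$ by Lemma~\ref{lem:clauses}. Otherwise every clause in $S$ lies
below $(2,0)$, $(1,1)$ or $(0,2)$, and the class is $\cl{SD}$.

In the remaining case we may assume $(0,2)\notin S$, by duality. Then $l\le1$ for
all $(k,l)\in S$. If $(2,1)\in S$, the class is $\cl{Dem}$. If not, let
$\kappa=\sup\{k\mid(k,0)\in S\}$. The class is $\cl{All}$ when $\kappa=1$, and
$\cl D_\kappa$ otherwise.

We now check the last column of the table. The operation $\min$ satisfies $(2,1)$
but not $(0,2)$. The median is self-dual and not linear. The operation
$\min(x,\max(y,z))$ is at most $x$, so it satisfies every $(k,0)$; it is not
superadditive at $(1,1,0)$ and $(1,0,1)$. Finally let $s$ be the second smallest of
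$k+1$ arguments. A vector $u$ has at most one coordinate below $s(u)$. So any $k$
vectors $u_j$ share a coordinate at which each is at least $s(u_j)$, and $(k,0)$
follows. The $k+1$ vectors $1-(k+1)1_{\{j\}}$ sum to $0$ and have $s=1$, so
$(k+1,0)$ fails.

With their duals, these facts show that each listed $\cO$ yields the stated class.
They also show that different rows satisfy different sets of clauses.
\end{proof}

\noindent
The inclusions between the classes are generated by
\[
 \cl{Lin}\subset\cl{Dem}\subset\cl D_\infty\subset\dots\subset\cl D_3\subset
 \cl D_2\subset\cl{All},\qquad \cl{Lin}\subset\cl{SD}\subset\cl D_2,
\]
and their duals. Both this diagram and the generators are those of the monotone
idempotent Boolean clones~\cite{Post}.

\begin{remark}
Without the coin there are continuum many classes. Let $f_a=(1-a)\min+a\max$ be
binary, with $0<a<\frac12$. Santha and Vazirani~\cite{SV} showed that a demon who
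chooses successive biases in $[a,1-a]$ can, for any Boolean function of the tosses,
force one of its two values with probability at least $1-a$. So every binary limit
$h$ of programs over $f_a$ alone has $\min(h(0,1),h(1,0))\le a$. This excludes
$f_b$ for $b>a$.
\end{remark}

\subsection{Normal Forms and Efficient Simulation}\label{sub:normal}

In~\cite[Section~6]{HKHJ}, alternating branching is built by stacking a
nondeterministic layer on a probabilistic one. Two such layers always suffice. A
\emph{lattice polynomial} is a composite of $\min$ and $\max$, and \emph{piecewise
linear} operations are understood to have finitely many pieces.

\begin{proposition}[two layers]\label{prop:normal}
Let $\cl K$ be a class of Theorem~\ref{thm:A} and let $g\in\cl K$ be piecewise
linear. Then
\[
 g(u)=L(p_1\cdot u,\dots,p_N\cdot u)
\]
for a lattice polynomial $L\in\cl K$ and probability vectors $p_1,\dots,p_N$. \qed
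\end{proposition}

The proof of Theorem~\ref{thm:A} gives no rate of convergence. However, one rough
approximation can be amplified by repetition. A \emph{circuit} is a program in
which subprograms may be shared.

\begin{theorem}[efficient simulation]\label{thm:efficient}
Let $\cO$ be a set of regular operations. Let $g$ be a piecewise linear regular
operation that satisfies all clauses common to the members of $\cO$. There is $N$
such that, as $\varepsilon\to0$, the operation $g$ is approximated within
$\varepsilon$ on $[0,1]^n$ by a circuit over $\cO$ and the fair coin of depth
$O(\log\frac1\varepsilon)$ and size $O(\log^N\frac1\varepsilon)$. The constants
depend on $g$ and $\cO$. \qed
\end{theorem}

\begin{proposition}[computing the condition]\label{prop:decide}
An $n$-ary regular operation that satisfies $(n,0)$ satisfies every $(k,0)$. Hence
the class of a finite set $\cO$ of regular operations is computable from
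semialgebraic definitions of them over $\mathbb Q$. \qed
\end{proposition}

\section{Branching with Rewards}\label{sec:rewards}

We can no longer magnify invariant sets, and they need not be convex. In exchange,
rewards move any point to the origin: if $f$ is a program, then so is
\[
 f_a(x)=f(a+x)-f(a)\qquad(a\in\R^n).
\]
This lets us exploit a failure of concavity wherever it occurs. Duality exchanges
$\theta$-concavity with $(-\theta)$-convexity, so we mostly discuss concavity.

\subsection{Exponential Concavity}

For real $\theta\neq0$ let $E_\theta(x)=(e^{\theta x}-1)/\theta$, and let
$E_0(x)=x$. This is an increasing bijection from $\R$ onto an open interval
$J_\theta$, and it fixes $0$. In these coordinates translations are increasing
affine maps:
\begin{equation}\label{eq:shift}
 E_\theta(x-r)=\frac{E_\theta(x)-E_\theta(r)}{1+\theta E_\theta(r)},
 \qquad\text{where }1+\theta E_\theta(r)=e^{\theta r}>0 .
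\end{equation}
Put $f^\theta=E_\theta\circ f\circ E_\theta^{-1}\colon J_\theta^n\to J_\theta$.
Since $\oplus_\theta$ becomes the midpoint, a topical $f$ is $\theta$-concave
exactly when $f^\theta$ is concave. For $p\in\Delta_n$ let
\[
 M^p_\theta(x)=E_\theta^{-1}\bigl(p\cdot E_\theta(x)\bigr).
\]
This operation is topical, and nondecreasing in $\theta$ by Jensen's inequality.
For $x\ne y$, the value $x\oplus_\theta y$ is continuous and strictly increasing in
$\theta\in[-\infty,\infty]$.

\begin{lemma}\label{lem:support}
Let $f$ be topical and $\theta$ real.
\begin{enumerate}
\item $f$ is $\theta$-concave if and only if for each $a$ there is $p\in\Delta_n$
with $f_a\le M_\theta^p$.
\item $f$ is $(-\infty)$-concave if and only if $f(x)=\min_{i\in I}(x_i+c_i)$ for a
nonempty set $I$ and reals $c_i$.
\item The set of $\eta$ for which $f$ is $\eta$-concave is a closed interval
$[\eta_0,\infty]$.
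\item If $f$ is binary and $\theta$-concave, $f(0,0)=0$ and $f\ge\oplus_\theta$,
then $f=\oplus_\theta$.
\item For $\eta,\zeta\in[-\infty,\infty]$, the operation $\oplus_\eta$ is
$\zeta$-concave if and only if $\eta\le\zeta$. \qed
\end{enumerate}
\end{lemma}

\noindent
By part~3 and its dual, the numbers $\alpha$ and $\beta$ of Theorem~\ref{thm:B}
exist. For each $\theta\in[-\infty,\infty]$, the $\theta$-concave topical
operations are those that preserve the closed relation $z\ge x\oplus_\theta y$. So
they form a closed clone $\cl V_\theta$. It contains $\min$ and the rewards.

\subsection{Amplification}

Let $\cC$ be a closed clone of topical operations that contains the rewards. Put
\[
 \cB=\{g\in\cC\mid g\text{ is binary and }g(0,0)=0\}.
\]
Every $g\in\cB$ lies between $\min$ and $\max$. So $\cB$ is compact in the
pointwise topology.

We first turn a failure of concavity into a strict local minimum along a line.

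\begin{lemma}\label{lem:local}
Let $\theta$ be real, and suppose that some $f\in\cC$ is not $\theta$-concave. Then
there are $F\in\cC$ with $F(0)=0$ and a vector $v$ such that $F^\theta(tv)>0$ for
all sufficiently small $t\ne0$.
\end{lemma}
\begin{proof}
There is a segment in $J_\theta^n$, parametrized affinely by $t\in[0,1]$, on which
the restriction $\psi(t)$ of $f^\theta$ falls strictly below its chord $\chi(t)$
somewhere. For small $\delta>0$, the function $\psi(t)-\chi(t)+\delta t(1-t)$
vanishes at both ends and takes a negative value. So it has an interior minimum
point $t_0$. For a suitable constant $c_0$ this means
\[
 \psi(t)\ge\psi(t_0)+c_0(t-t_0)+\delta(t-t_0)^2 .
\]
Let $E_\theta(a)$ be the point of the segment with parameter $t_0$, and put
$F=f_a$. By~\eqref{eq:shift}, passing from $f^\theta$ to $F^\theta$ changes each
argument and the value by an increasing affine map. Hence there are a vector $b$
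and a real $c$ with $F^\theta(tb)>ct$ for small $t\ne0$.

To remove $c$, put $x=E_\theta^{-1}(tb)$ and $r=E_\theta^{-1}(ct)$. Then $F(x)>r$,
so $F(x-r)>0$. By~\eqref{eq:shift} this reads
\[
 F^\theta\Bigl(\frac{t}{1+\theta ct}\,(b-c)\Bigr)>0 .
\]
The map $t\mapsto t/(1+\theta ct)$ is a homeomorphism between neighbourhoods of $0$
and fixes $0$. So $v=b-c$ will do.
\end{proof}

The next step accumulates this local gain along a path.

\begin{proposition}[amplification]\label{prop:amplify}
Let $\theta$ be real. Either $\cC\subseteq\cl V_\theta$, or some $g\in\cB$
satisfies $g\ge\oplus_\theta$.
\end{proposition}
\begin{proof}
Assume $\cC\not\subseteq\cl V_\theta$, and take $F$ and $v\in\R^n$ from
Lemma~\ref{lem:local}. Every $g\in\cB$ agrees with $\oplus_\theta$ on the diagonal.
By compactness of $\cB$, it is enough to find $g$ with
$g(x_j,y_j)\ge x_j\oplus_\theta y_j$ for finitely many given pairs with
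$x_j\ne y_j$.

For $s\in[0,1]$ define paths from $x_j$ to $y_j$, and the amount by which $\cB$
falls short of them:
\[
 w_j(s)=E_\theta^{-1}\bigl((1-s)E_\theta(x_j)+sE_\theta(y_j)\bigr),
 \qquad
 d(s)=\min_{g\in\cB}\ \max_j\ \bigl(w_j(s)-g(x_j,y_j)\bigr).
\]
The function $d$ is continuous, because $|d(s)-d(s')|\le\max_j|w_j(s)-w_j(s')|$.
Let $D$ be its maximum. The two projections show that $d(0)\le0$ and $d(1)\le0$. We
claim that $d(s)<D$ whenever $0<s<1$.

Fix such an $s$. By~\eqref{eq:shift},
\[
 E_\theta\bigl(w_j(s+h)-w_j(s)\bigr)=\lambda_jh,\qquad
 \lambda_j=e^{-\theta w_j(s)}\bigl(E_\theta(y_j)-E_\theta(x_j)\bigr)\ne0 .
\]
Put $s_i=s+\varepsilon v_i$. For small $\varepsilon>0$ all $s_i$ lie in $[0,1]$, and
for every $j$
\[
 F\bigl(w_j(s_1),\dots,w_j(s_n)\bigr)
 =w_j(s)+E_\theta^{-1}\bigl(F^\theta(\lambda_j\varepsilon v)\bigr)>w_j(s).
\]
Choose $g_i\in\cB$ attaining $d(s_i)$, so that $g_i(x_j,y_j)\ge w_j(s_i)-D$ for all
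$j$. The operation $g=F(g_1,\dots,g_n)$ is in $\cB$. Since $F$ is topical,
\[
 g(x_j,y_j)\ge F\bigl(w_j(s_1),\dots,w_j(s_n)\bigr)-D>w_j(s)-D
\]
for each of the finitely many $j$. This proves the claim.

The maximum of $d$ is therefore attained at an endpoint, so $D\le0$. In particular
$d(\frac12)\le0$. As $w_j(\frac12)=x_j\oplus_\theta y_j$, this gives the required
$g$.
\end{proof}

\subsection{The Classification}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $\cC$ be the closed clone of limits of programs. It is contained in
$\cl V_\beta$, and dually all its members are $\alpha$-convex.

\emph{Part 1.} Suppose $\beta=-\infty$. By Lemma~\ref{lem:support}.2 and the
hypothesis on $\cO$, some member of $\cO$ is $\min_{i\in I}(x_i+c_i)$ with
$|I|\ge2$. Cancelling the $c_i$ by rewards and identifying variables gives
$\min\in\cC$.

Suppose $\beta>-\infty$. For each real $\theta<\beta$, the closed set
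$\{g\in\cB\mid g\ge\oplus_\theta\}$ is nonempty by Proposition~\ref{prop:amplify}.
These sets decrease as $\theta$ grows, so by compactness they have a common member
$g$. Then $g\ge\oplus_\beta$. If $\beta=\infty$, this gives $g=\max$. If $\beta$ is
real, then $g=\oplus_\beta$ by Lemma~\ref{lem:support}.4.

Thus $\oplus_\beta\in\cC$ in all cases, and dually $\oplus_\alpha\in\cC$. In
particular $\oplus_\alpha$ is $\beta$-concave, so $\alpha\le\beta$ by
Lemma~\ref{lem:support}.5.

\emph{Part 2.} Necessity was noted above. Let $\phi$ be topical, $\alpha$-convex and
$\beta$-concave. When $\beta$ is real, $\cC$ contains every $M_\beta^p$: dyadic $p$
come from iterating $\oplus_\beta$, and the others are limits.

Suppose $\alpha=-\infty$, so that $\min\in\cC$. If $\beta=-\infty$, then
$\phi\in\cC$ by Lemma~\ref{lem:support}.2. Otherwise, for each $a$ there is
$h\in\cC$ with $h\ge\phi$ and $h(a)=\phi(a)$. Namely, take
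\[
 h(x)=\phi(a)+M^p_\beta(x-a)\quad\text{if $\beta$ is real},\qquad
 h(x)=\phi(a)+\max_i(x_i-a_i)\quad\text{if }\beta=\infty,
\]
with $p$ from Lemma~\ref{lem:support}.1. Finite minima of such $h$ agree with $\phi$
on any prescribed finite set. Hence $\phi\in\cC$. The case $\beta=\infty$ is dual.

Suppose finally that $\alpha=\beta$ is real. Then $(\phi-\phi(0))^\beta$ is both
convex and concave, hence linear. By Lemma~\ref{lem:support}.1 we get
$\phi=\phi(0)+M_\beta^p$ for some $p$, so $\phi\in\cC$.

\emph{Part 3.} If $\alpha>-\infty$ and $\beta<\infty$, both are real by Part~1. For
$f\in\cO$ and any $a$, Lemma~\ref{lem:support}.1 and its dual give
$M_\alpha^q\le f_a\le M_\beta^p$. The two bounds are smooth and agree at $0$, so
they have the same derivative there. Hence $f$ is differentiable at $a$.
\end{proof}

\begin{corollary}[the demonic chain and the minimal languages]\label{cor:chain}
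Consider the closed clones of topical operations that contain the rewards.
\begin{enumerate}
\item Those that contain $\min$ are exactly the $\cl V_\theta$. They form a chain
isomorphic to $[-\infty,\infty]$.
\item Each one, except the clone of the maps $u_i+c$, contains the closed clone
$\cl L_\theta$ generated by the rewards and some $\oplus_\theta$. The
$\cl L_\theta$ are pairwise incomparable.
\end{enumerate}
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:B} with $\cO$ the clone itself. By
Lemma~\ref{lem:support}.5 and its dual, the presence of $\min$ forces
$\alpha=-\infty$, the $\cl V_\theta$ increase strictly with $\theta$, and
$\oplus_\eta\in\cl L_\theta$ only if $\eta=\theta$.
\end{proof}

\noindent
The minimal languages are all familiar. The clones $\cl L_{-\infty}$ and
$\cl L_\infty$ are min-plus and max-plus linear algebra, and $\cl L_0$ is
probabilistic choice with expected rewards. Every other $\cl L_\theta$ is
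nonnegative linear algebra in the coordinates $e^{\theta x}$.

\begin{corollary}[arbitrary state spaces]\label{cor:infinite}
Let $\tau$ have rewards, and assume that Theorem~\ref{thm:B}.2 applies to
$\cO=\Clo(\tau)$. For every nonempty $Y$, a functional $\phi\colon B(Y)\to\R$ is
approximable if and only if it is topical, $\alpha$-convex and $\beta$-concave.
\end{corollary}
\begin{proof}
These conditions say that $\phi$ preserves certain closed invariant relations, so
they are necessary by Proposition~\ref{prop:galois}. They pass to minors. So they
are sufficient by Theorem~\ref{thm:B}, Lemma~\ref{lem:minors} and
Proposition~\ref{prop:galois}.
\end{proof}

For smooth binary constructs the parameters are easy to calculate.

\begin{lemma}\label{lem:binary}
Let $f(x,y)=x+h(y-x)$ be topical, with $h$ twice continuously differentiable, and
let $\theta$ be real. Then $f$ is $\theta$-concave if and only if
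$h''\le\theta h'(1-h')$ everywhere. It is $\theta$-convex if and only if the reverse
inequality holds everywhere. \qed
\end{lemma}

\begin{remark}[the excluded case]\label{rem:smooth}
The conclusion of Theorem~\ref{thm:B}.2 fails for
$\cO=\{\oplus_\alpha,\oplus_\beta\}$ whenever $-\infty<\alpha<\beta<\infty$. Let
$\Sigma$ be the complex strip $|\mathrm{Im}\,z|<r$, where
$r\max(|\alpha|,|\beta|)<\pi/2$. Sectors of angle less than $\pi$ are convex, so
every program extends to a holomorphic map $\Sigma^n\to\Sigma$. By Montel's theorem,
every limit of programs is real analytic.

Now take $\alpha<\theta<\beta$ and a nonzero smooth function $b$ of compact support.
For small $\varepsilon>0$, the operation $(x\oplus_\theta y)+\varepsilon b(y-x)$ is
topical. It is $\alpha$-convex and $\beta$-concave by Lemma~\ref{lem:binary}, but it
is not analytic.
\end{remark}

\section{Examples}\label{sec:examples}

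\subsection{Probabilistic Examples}

\paragraph{Divergence}
Let $\tau$ be probabilistic. Add an outcome ``diverge'' with a fixed truth value
$r\in[0,1]$, so that computations are elements of $T(Y+1)$. Apply
Theorem~\ref{thm:general} to the predicates on $Y+1$ that take the value $r$ at the
new point. The healthiness condition for $\phi\colon[0,1]^Y\to[0,1]$ is that
\[
 \textstyle\sum_ja_ju_j\le c\ \text{ and }\ r\sum_ja_j\le c
 \quad\Longrightarrow\quad\sum_ja_j\phi(u_j)\le c ,
\]
for all coefficients with shape in $S$. For $\cl{Lin}$ this covers all the
subdistribution modalities $\tau_r$ of~\cite[Section~5]{HKHJ}. For $\cl{Dem}$ and
$r=0$ it is a form of the sublinearity of~\cite{MMS}.

\paragraph{A Randomly Chosen Player}
Fix $0<a\le\frac12$. Suppose that each finite choice is made by an angel with
probability $a$, and by a demon otherwise. The constructs are
$f(u)=a\max_iu_i+(1-a)\min_iu_i$, in all arities.

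If vectors $u_1,\dots,u_k$ have sum at most $0$, then
$\max u_j+\sum_{i\ne j}\min u_i\le0$ for each $j$. Averaging over $j$ gives $(k,0)$
when $a\le1/k$. The vectors $k1_{\{j\}}-1$ in $\R^k$ refute $(k,0)$ when $a>1/k$. The
ternary construct is not linear, and the constructs are all self-dual only if
$a=\frac12$.

So, with the fair coin, the class is $\cl D_{\lfloor1/a\rfloor}$ for $a<\frac12$. For
$a=\frac12$ it is $\cl{SD}$, and healthiness is regularity together with the single
equation $\phi(1-u)=1-\phi(u)$.

\subsection{Examples with Rewards}

\paragraph{A Noisy Angel}
Let $f(x,y)=\mathbb E\max(x+\xi,y)$, where $\xi$ is standard normal with
distribution function $\Phi$. In Lemma~\ref{lem:binary} we have $h'=\Phi$. So
$\alpha$ and $\beta$ are the infimum and the supremum of $\Phi'/(\Phi(1-\Phi))$. This
ratio is unbounded, hence $\beta=\infty$. Comparing the planar Gaussian measure of a
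square with that of its inscribed disc gives $4\Phi(t)(1-\Phi(t))\le e^{-t^2/2}$,
with equality at $0$. Hence $\alpha=\sqrt{8/\pi}$.

Thus the limits of programs built from $f$ and rewards are exactly the
$\sqrt{8/\pi}$-convex topical operations. They include exact angelic choice, but not
the fair coin.

\paragraph{Soft Conditioning}
Take truth values in $(0,\infty)$, with the weighting statements $x\mapsto cx$ for
$c>0$, a fair coin and demonic choice. Add any monotone constructs that satisfy the
scaling law $f(cu)=cf(u)$. Logarithms turn weights into rewards and the coin into
$\oplus_1$. By Corollary~\ref{cor:chain}, there is one $q\in[1,\infty]$ such that
healthiness consists of monotonicity, scaling and
\[
 \phi\bigl((u^q+v^q)^{1/q}\bigr)\ \ge\ \bigl(\phi(u)^q+\phi(v)^q\bigr)^{1/q}.
\]
For $q=\infty$ the last condition is void.

\subsection{Quantum Examples}

\paragraph{Branching Preparations}
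Let $Y$ be the set of $d\times d$ density matrices. An effect $0\le A\le I$ is the
predicate $\rho\mapsto\mathrm{tr}(\rho A)$ on $Y$. Take these predicates as $U$ in
Theorem~\ref{thm:general}. Then a map $\phi$ from effects to $[0,1]$ is a limit of
$T$-branching state preparations if and only if
\[
 \textstyle\sum_ja_jA_j\le cI\quad\Longrightarrow\quad\sum_ja_j\phi(A_j)\le c
\]
for all coefficients with shape in $S$. For $\cl{Lin}$ this is a form of Busch's
theorem that additive functionals on effects are states~\cite{Busch}.

\paragraph{Observables as Truth Values}
In the quantum weakest precondition calculus~\cite{DP}, preconditions are themselves
observables. These do not form a lattice~\cite{Kadison}, so demonic choice has no
evident meaning. One might hope that a milder construct, such as a median or a soft
maximum, could take its place. None can, if it is to commute with adding an
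observable. Let $H_d$ be the ordered space of Hermitian $d\times d$ matrices.

\begin{theorem}[branching over observables]\label{thm:quantum}
Let $d\ge2$, and let $f\colon H_d^n\to H_d$ be monotone with
$f(A_1+B,\dots,A_n+B)=f(A_1,\dots,A_n)+B$ for all $B\in H_d$. Then
$f(A_1,\dots,A_n)=C+\sum_ip_iA_i$ for some $C\in H_d$ and $p\in\Delta_n$. \qed
\end{theorem}

\appendix
\section{Omitted Proofs and Details}

\subsection{Proof of Lemma~\ref{lem:extend}}
A regular operation lies between $\min$ and $\max$. So it restricts to $[0,1]$,
where it satisfies~\eqref{eq:dist}. Conversely, let $f$ be monotone on $[0,1]^n$ and
satisfy~\eqref{eq:dist}. A regular extension must be given by
\[
 \hat f(x)=\bigl(f(\tfrac12+\lambda x)-\tfrac12\bigr)/\lambda
 \qquad\text{for small }\lambda>0 .
\]
By~\eqref{eq:dist} with $c=\frac12$, this does not depend on $\lambda$. It follows
that $\hat f$ is monotone and positively homogeneous. Applying~\eqref{eq:dist} to
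\[
 \tfrac12+\lambda(x+c)=\tfrac12(\tfrac12+2\lambda x)+\tfrac12(\tfrac12+2\lambda c)
\]
gives $\hat f(x+c)=\hat f(x)+c$. Applying it to
$\frac12+\lambda x=\lambda x+(1-\lambda)\frac1{2(1-\lambda)}$ gives $\hat f=f$ on
$[0,1]^n$. \qed

\subsection{Proof of Proposition~\ref{prop:normal}}
A continuous piecewise linear function on $\R^n$ is a finite maximum of finite
minima of its pieces~\cite{Ovchinnikov}. Since $g$ is regular, each piece has the
form $u\mapsto p\cdot u$ with $p\in\Delta_n$. So
\[
 g(u)=\max_j\ \min_{p\in K_j}\ p\cdot u
\]
for finitely many polytopes $K_j\subseteq\Delta_n$. Let $p_1,\dots,p_N$ be any list
of probability vectors that includes their vertices, and put
$L(y)=\max_j\min\{y_i\mid p_i\in K_j\}$. Then $L$ represents $g$ as required. This
settles $\cl{All}$. The case $\cl{Lin}$ is trivial, and a concave $g$ is the minimum
of its pieces.

If $g=g^d$, then $L^d$ represents $g$ too. So does the self-dual lattice polynomial
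$\med(L(y),L^d(y),y_1)$. This settles $\cl{SD}$.

Suppose that $g$ satisfies $(k,0)$. Following~\cite{CFIL}, we show that any $k$ of
the polytopes, say $K_{j_1},\dots,K_{j_k}$, have a common point. If not, their
product can be strictly separated from the diagonal subspace of $(\R^n)^k$. This
gives vectors with $u_1+\dots+u_k=0$ and $\sum_r\min_{p\in K_{j_r}}p\cdot u_r>0$.
Then $\sum_rg(u_r)>0$, a contradiction.

Include in the list a point from each $k$-fold intersection. Given
$y^1,\dots,y^k\in\R^N$, choose $j_r$ attaining the maximum in $L(y^r)$, and $i$ with
$p_i\in\bigcap_rK_{j_r}$. Then $\sum_rL(y^r)\le\sum_ry^r_i$. So $L$ satisfies
$(k,0)$. For $\cl D_\infty$, include a point common to all the $K_j$. The other
classes are dual. \qed

\subsection{Proof of Theorem~\ref{thm:efficient}}
Write $g$ as in Proposition~\ref{prop:normal}, for the class of $\cO$. Each
$p_i\cdot u$ is a composite of at most $n-1$ binary convex combinations. Each of
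these is approximated within $2^{-M}$ by $M$ coins, one per binary digit. All gates
are nonexpansive, so errors at most add. It remains to approximate $L$ on $[0,1]^N$.

Put $q=1/(2N)$. By Theorem~\ref{thm:A}, fix a program $h$ with $|h-L|\le q$ on
$\{0,1\}^N$. We run $h$ for $M$ rounds and select a most frequent outcome. Formally,
for $c\in\mathbb N^N$ with $|c|=\sum_ic_i\le M$, define
\[
 V_c(y)=\begin{cases}
 y_i,\text{ for the first $i$ with $c_i$ maximal},&|c|=M,\\
 h\bigl(V_{c+1_{\{1\}}}(y),\dots,V_{c+1_{\{N\}}}(y)\bigr),&|c|<M.
 \end{cases}
\]
The circuit for $V_0$ has depth $O(M)$ and size $O(M^N)$.

Fix $y\in[0,1]^N$. Let $B=\{i\mid y_i>L(y)\}$ and $c(B)=\sum_{i\in B}c_i$. Lattice
polynomials commute with thresholding, so $L(1_B)=0$ and $h(1_B)\le q$. We prove, by
downward induction on $|c|$, that
\[
 V_c(y)\le L(y)+2^{\,c(B)-M/N}(1+q)^{M-|c|}.
\]
Let $|c|=M$. If the selected index is outside $B$, then $V_c(y)\le L(y)$. If it is
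in $B$, then $c(B)\ge M/N$ and the right side is at least $1$. Now let $|c|<M$. By
induction, the argument vector of $h$ is at most $L(y)+A(1+1_B)$, where
$A=2^{c(B)-M/N}(1+q)^{M-|c|-1}$. Regularity of $h$ gives $V_c(y)\le L(y)+A(1+q)$, as
claimed.

The lower bound is symmetric. It uses $B=\{i\mid y_i<L(y)\}$ and
$h(-1_B)=h(1-1_B)-1\ge-q$. Hence $|V_0(y)-L(y)|\le\rho^M$, where
$\rho=2^{-1/N}(1+q)$. We have $\rho<1$ because $\log 2>\frac12$. So
$M=O(\log\frac1\varepsilon)$ suffices. \qed

\subsection{Proof of Proposition~\ref{prop:decide}}
The first claim is essentially in~\cite{CFIL}. Let $f$ satisfy $(n,0)$, and put
$K_u=\{p\in\Delta_n\mid p\cdot u\ge f(u)\}$. Suppose that $K_{u_1},\dots,K_{u_n}$ have
no common point. By the minimax theorem there are $\lambda\in\Delta_n$ and $\delta>0$
with $\sum_j\lambda_j(u_j-f(u_j))\le-\delta$ in every coordinate. But $f$ preserves
the half-space $\sum_j\lambda_jz_j\le-\delta$, which yields $0\le-\delta$.

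So any $n$ of the sets $K_u$ meet. By Helly's theorem in dimension $n-1$, any $k$ of
them have a common point $p$. Then $\sum_jf(u_j)\le p\cdot\sum_ju_j$, which gives
$(k,0)$.

Let $n\ge3$ bound the arities in $\cO$. By the proof of Theorem~\ref{thm:A}.2, the
class is determined by the clauses $(2,1)$, $(1,2)$, and $(k,0)$, $(0,k)$ for
$k\le n$. Whether a member of $\cO$ satisfies a clause is a sentence in the
first-order theory of the real field. That theory is decidable by Tarski's theorem.
\qed

\subsection{Proof of Lemma~\ref{lem:support}}
1. If $f$ is $\theta$-concave, so is $f_a$, because $\oplus_\theta$ is topical. The
concave function $G=(f_a)^\theta$ vanishes at the interior point $0$ of its domain.
So $G(z)\le p\cdot z$ for some vector $p$. Since $G(t,\dots,t)=t$ for small $t$ of
either sign, $\sum_ip_i=1$. Since $G(t1_{\{i\}})\ge0$ for small $t>0$, each
$p_i\ge0$. Thus $f_a\le M_\theta^p$. Conversely, the condition makes $f$ an infimum
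of the $\theta$-concave operations $f(a)+M_\theta^p(x-a)$.

2. Operations of the stated form preserve $\min$. Conversely, a $(-\infty)$-concave
monotone $f$ preserves $\min$. For fixed $x$ and large $N$, the vector $x$ is the
minimum over $i$ of the vectors $x_i+N(1-1_{\{i\}})$. Hence
\[
 f(x)=\min_i\bigl(x_i+f(N(1-1_{\{i\}}))\bigr).
\]
As $N\to\infty$, the last term increases to some $c_i\in(-\infty,\infty]$. Take
$I=\{i\mid c_i<\infty\}$, which is nonempty because $f(x)$ is finite.

3. The set contains $\infty$, and is closed by continuity of $\oplus_\eta$ in $\eta$.
If it contains $-\infty$, it contains every $\eta$, since by~2 the operation $f$ is
a minimum of $\eta$-concave ones. If it contains a real $\theta$, it contains every
real $\eta\ge\theta$, by~1 and $M^p_\theta\le M^p_\eta$.

4. By~1, $(z_1+z_2)/2\le f^\theta(z)\le p\cdot z$ on $J_\theta^2$. This is a
neighbourhood of $0$, so $p=(\frac12,\frac12)$.

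5. The operation $\oplus_\eta$ is $\eta$-concave, so~3 gives one direction. Suppose
that it is $\zeta$-concave with $\zeta<\eta$. Pick a real $\theta$ with
$\zeta<\theta<\eta$. By~3 and~4 we get $\oplus_\eta=\oplus_\theta$, which is false.
\qed

\subsection{Proof of Lemma~\ref{lem:binary}}
The case $\theta=0$ is clear. Otherwise put $X=e^{\theta x}$ and $Y=e^{\theta y}$.
Then $e^{\theta f(x,y)}=X\gamma(Y/X)$, where
$\gamma(s)=\exp(\theta h(\theta^{-1}\log s))$. So $f^\theta$ is concave, or convex,
exactly when $\gamma/\theta$ is. Differentiating twice gives
\[
 \frac{\gamma''(s)}\theta=\frac{\gamma(s)}{\theta^2s^2}
 \bigl(h''-\theta h'(1-h')\bigr),
\]
with the derivatives of $h$ evaluated at $\theta^{-1}\log s$. \qed

\subsection{Proof of Theorem~\ref{thm:quantum}}
For a rank-one projection $P$, a \emph{$P$-step} is an element of $H_d^n$ with $tP$
in one coordinate, for some $t>0$, and $0$ in the others. Write
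$\partial_uf(A)=f(A+u)-f(A)$. For such a step $u$, the hypotheses give
$0\le\partial_uf(A)\le tP$. So $\partial_uf(A)$ is a multiple of $P$.

Let $u'$ be a $Q$-step with $Q\ne P$. In the identity
\[
 \partial_uf(A+u')-\partial_uf(A)=\partial_{u'}f(A+u)-\partial_{u'}f(A),
\]
the left side is a multiple of $P$ and the right side is a multiple of $Q$. So both
vanish. Since $d\ge2$, the projections $Q\ne P$ are dense among the rank-one
projections, and hence span $H_d$. Their steps therefore generate the additive group
$H_d^n$. It follows that $\partial_uf$ is constant.

As the steps $u$ generate $H_d^n$ too, $f-f(0)$ is additive. It is continuous,
because monotonicity and commutation with multiples of $I$ make $f$ nonexpansive. So
$f(A)=f(0)+\sum_i\Psi_i(A_i)$ with each $\Psi_i$ linear. Every rank-one projection is
an eigenvector of $\Psi_i$. Its eigenvalue takes finitely many values and is
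continuous on the connected set of these projections, so it is a constant $p_i$.
Thus $\Psi_i=p_i\,\mathrm{id}$. Monotonicity gives $p_i\ge0$, and commutation with
$B$ gives $\sum_ip_i=1$. \qed

\end{document}
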